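# A short proof of the Lagacé–Parnovski bounds in the generalised Gauss circle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagacé and Parnovski estimated the measure of $\mathbb Z^k\times\mathbb R^{d-k}$ inside a large ball. We give a self-contained one-page proof of their theorem. The counting function of a small ball is itself an approximate identity on the torus. We convolve it with the counting function of the large ball, so that one estimate, used twice in Parseval's identity, gives all three cases. The same formulas also give their lower bounds, and improve their third exponent whenever $k<d$.

## 1. Introduction

Fix integers $1\le k\le d$ and put
$$l=d-k,\qquad a=\frac{d+1}{2}.$$
Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$, with $\omega_0=1$. For $x\in\mathbb T^k=\mathbb R^k/\mathbb Z^k$, let $S_r(x)$ be the $l$-dimensional measure of the part of $\mathbb Z^k\times\mathbb R^l$ inside the open ball of radius $r$ centred at $(x,0)$. Thus
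$$S_r(x)=\omega_l\sum_{\gamma\in\mathbb Z^k,\ |\gamma-x|<r}\bigl(r^2-|\gamma-x|^2\bigr)^{l/2}.$$
The remainder is $R_r(x)=S_r(x)-\omega_dr^d$. (For $k=0$ it vanishes identically.) Implied constants depend only on $d$ unless otherwise indicated.

The main theorem of Lagacé and Parnovski is the following.

**Theorem 1** ([LP, Theorem 1.1]). *Uniformly for $x\in\mathbb T^k$ and $\rho\ge2$,*
$$|R_\rho(x)|\ll\begin{cases}\rho^{(d-1)/2}&\text{if }k<(d+1)/2,\\[2pt] \rho^{(d-1)/2}\log\rho&\text{if }k=(d+1)/2,\\[2pt] \rho^{\,d-\frac{2k}{2k-d+1}}&\text{if }k>(d+1)/2.\end{cases}$$

### Previous results and proofs

For $k=d$ this is Landau's classical estimate [L]. In that case deeper methods give smaller exponents; see Huxley [Hu] for $d=2$ and Götze [G] for $d\ge5$.

There are two standard routes to estimates like Theorem 1.

- Landau's method expands a Riesz mean of high order in Bessel functions and descends by repeated differencing. See [IVW] for a recent account.
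- The method of Hlawka [Hl] and Herz [He], in its usual modern form, convolves with a smooth bump function and applies Poisson summation. It takes the Fourier decay from Bessel asymptotics or stationary phase.

The second route is the simpler. It is the one taken in [LP], and in the related papers [KY] and [La]. I know of no shorter published proof of the whole of Theorem 1.

### What is new

The contribution is the proof in Section 2. It rests on the observation that the Fourier coefficients of $S_r$, for every $k$, are values of a single one-dimensional integral, and that $S_\delta$ can serve as the mollifier for $S_r$. This removes the following parts of the earlier proof.

| In [LP] | Here |
|---|---|
| A smooth bump function, its Fourier decay, and Poisson summation | Parseval's identity for $S_r*S_\delta$ |
| Bessel identities and asymptotics from tables, separately for $k=1$, $k=2$ and $k>2$ (Lemma 2.2) | One integral, independent of $k$, estimated directly |
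| Asymptotics of the derivative of the transform, and a second error series | Not needed |
| Inequalities between rescaled mollified profiles, proved by cases (Lemma 2.1) | Inclusion of balls |
| Separate arguments for different ranges of $k$ | One inequality, (6) below |

The first row, and the absence of Bessel theory and stationary phase, are also savings over a direct adaptation of the Hlawka–Herz argument. Beyond calculus, we use only Parseval's identity and Cauchy's integral theorem.

The individual devices are classical. Averaging and then comparing radii is common to both routes above, and for $k=d$ averaging over a small ball is a known variant. Expanding in the centre of the ball is due to Kendall [K]. The contour in Step 2 is the usual one for Poisson's integral [SW, Chapter IV].

Sections 3 and 4 are by-products and are not needed for Theorem 1.

## 2. Proof of Theorem 1

**Step 1: Fourier coefficients.** Let $B_r=\{y\in\mathbb R^d:|y|<r\}$, and let $y'\in\mathbb R^k$ denote the first $k$ coordinates of $y$. By definition,
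$$S_r(x)=\sum_{\gamma\in\mathbb Z^k}\int_{\mathbb R^l}\mathbf 1_{B_r}(x-\gamma,w)\,dw,$$
with no integration if $l=0$. Unfolding the sum gives, for every bounded Borel function $g$ on $\mathbb T^k$,
$$\int_{\mathbb T^k}g(x)S_r(x)\,dx=\int_{B_r}g(y')\,dy.\tag{1}$$
Take $g(x)=e^{-2\pi i m\cdot x}$ with $m\in\mathbb Z^k$, and slice the ball perpendicularly to $(m,0)$. This gives
$$\widehat{S_r}(m)=r^dF(2\pi r|m|),\qquad F(t)=\omega_{d-1}\int_{-1}^1(1-z^2)^{a-1}e^{itz}\,dz.\tag{2}$$
Since $F(0)=\omega_d$, the remainder $R_r$ is $S_r$ minus its mean.

**Step 2: decay.** Let $t>0$. On the half-strip $|\operatorname{Re}z|\le1$, $\operatorname{Im}z\ge0$, we have $\operatorname{Re}(1-z^2)>0$ except at $z=\pm1$. So the integrand in (2), with the principal branch, is holomorphic inside and continuous up to the boundary. It decays exponentially as $\operatorname{Im}z\to\infty$.

By Cauchy's theorem we may replace $[-1,1]$ by the two rays $z=\pm1+is/t$, $s\ge0$. Their contributions are complex conjugates, so
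$$F(t)=2\omega_{d-1}\,t^{-a}\operatorname{Im}\Bigl(e^{it}\int_0^\infty\bigl(s^2/t-2is\bigr)^{a-1}e^{-s}\,ds\Bigr).\tag{3}$$
For $t\ge1$ the integrand has modulus at most $(s^2+2s)^{a-1}e^{-s}$. Also $|F|\le\omega_d$ by (2). Hence
$$|F(t)|\ll\min(1,t^{-a}).\tag{4}$$

**Step 3: convolve the two counting functions.** Let $N\ge1$ be real and put $\delta=1/N$. Define the average
$$Pg(x)=\frac1{|B_\delta|}\int_{B_\delta}g(x-y')\,dy.$$
For periodic $g$, (1) says that $Pg=g*S_\delta/|B_\delta|$ on $\mathbb T^k$. Parseval's identity for the bounded functions $R_r(x-\cdot)$ and $S_\delta$ therefore gives, for every $x$,
$$PR_r(x)=\frac{r^d}{\omega_d}\sum_{m\ne0}F(2\pi r|m|)\,F(2\pi\delta|m|)\,e^{2\pi i m\cdot x}.$$
Apply (4) to both factors. There are $O(n^{k-1})$ vectors $m$ with $\max_i|m_i|=n$, and $d-a=(d-1)/2$. So
$$|PR_r(x)|\ll r^{\frac{d-1}2}\Bigl(\sum_{n\le N}n^{k-1-a}+N^a\sum_{n>N}n^{k-1-2a}\Bigr)\ll r^{\frac{d-1}2}\sum_{n\le N}n^{k-1-a}.\tag{5}$$
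For the last step, the second term in brackets is $O(N^{k-a})$ because $k<2a$, while the terms $N/2\le n\le N$ of the first sum already contribute $\gg N^{k-a}$.

**Step 4: compare radii.** If $|h|<\delta$, inclusion of balls gives
$$S_{\rho-\delta}(x-h)\le S_\rho(x)\le S_{\rho+\delta}(x-h).$$
Averaging, we get $PS_{\rho-\delta}\le S_\rho\le PS_{\rho+\delta}$. Now $PS_r=\omega_dr^d+PR_r$ and $(\rho\pm\delta)^d=\rho^d+O(\rho^{d-1}\delta)$. So (5) yields, for all $\rho\ge2$, $N\ge1$ and $x\in\mathbb T^k$,
$$\boxed{\ |R_\rho(x)|\ll\frac{\rho^{d-1}}N+\rho^{\frac{d-1}2}\sum_{1\le n\le N}n^{k-1-a}.\ }\tag{6}$$

If $k\le a$, take $N=\rho^{(d-1)/2}$. The sum is $O(1)$ for $k<a$ and $O(\log\rho)$ for $k=a$.

If $k>a$, the sum is $O(N^{k-a})$. Taking $N=\rho^{(d-1)/(2k-d+1)}$ makes both terms $O\bigl(\rho^{\,d-2k/(2k-d+1)}\bigr)$. ∎

## 3. The lower bounds

Formula (3) also gives the companion theorem of [LP].

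**Theorem 2** ([LP, Theorem 1.2]).

1. *If $d\not\equiv1\pmod4$, then $\sup_xR_\rho(x)\gg\rho^{(d-1)/2}$ for all large $\rho$.*
2. *If $k\ge2$ and $\varepsilon>0$, then $\sup_xR_\rho(x)\gg_\varepsilon\rho^{(d-1)/2-\varepsilon}$ for all large $\rho$.*

As in [LP], we find one large Fourier coefficient, following Dahlberg–Trubowitz [DT] for part 1 and Parnovski–Sobolev [PS] for part 2. We prove directly the arithmetic fact that [LP] quotes from [PS].

*Proof.* Since $R_\rho$ has mean zero,
$$\sup_x R_\rho(x)\ge\frac12\int_{\mathbb T^k}|R_\rho|\ge\frac12\rho^d\,|F(2\pi\rho|m|)|\qquad(m\ne0).$$
Dominated convergence in (3) gives $t^aF(t)=c\sin(t-\theta)+o(1)$ as $t\to\infty$, where $c>0$ and $\theta=\pi(d-1)/4$.

Put $u(m)=2\pi\rho|m|-\theta$. If we can choose $m=m(\rho)\neq0$ with $|\sin u(m)|$ bounded away from zero, then for large $\rho$
$$\sup_xR_\rho(x)\gg\rho^{(d-1)/2}|m|^{-a}.\tag{7}$$
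To find such an $m$ we use the inequality $|\sin(v\pm w)|\le|\sin v|+|\sin w|$.

*Part 1.* Here $\sin\theta\ne0$. Since $\theta=u(2e_1)-2u(e_1)$, one of $m=e_1$ and $m=2e_1$ satisfies $|\sin u(m)|\ge\frac13|\sin\theta|$.

*Part 2.* Fix an integer $j\ge2$ with $a/(j+1)<\varepsilon$. Put
$$n=\bigl\lfloor(2\,j!\,\rho)^{1/(j+1)}\bigr\rfloor,\qquad m_i=(n+i,1,0,\dots,0)\quad(0\le i\le j).$$
For $t>1$ the function $h(t)=\sqrt{t^2+1}$ has the Laurent expansion $t+\frac1{2t}+\cdots$. Hence $|h^{(j)}(t)|\sim\frac12\,j!\,t^{-j-1}$ as $t\to\infty$. By the mean value theorem for finite differences, there is $\xi\in[n,n+j]$ with
$$\Bigl|\sum_{i=0}^j(-1)^i\binom ji u(m_i)\Bigr|=2\pi\rho\,|h^{(j)}(\xi)|.$$
The right side tends to $\pi/2$ as $\rho\to\infty$. So for large $\rho$, some $i$ satisfies $|\sin u(m_i)|\ge2^{-j-1}$. Since $|m_i|\ll_j\rho^{1/(j+1)}$, the claim follows from (7). ∎

## 4. A smaller exponent in the third case

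Iterating the average $P$ improves Theorem 1.

**Theorem 3.** *If $(d+1)/2<k<d$, then uniformly for $x\in\mathbb T^k$ and $\rho\ge2$,*
$$|R_\rho(x)|\ll\rho^{\,k-2+\frac{l+2}{k+1}}.$$

In this range $1\le l\le k-2$, so this exponent is less than $k-1$. The exponent in Theorem 1 is
$$k-1+\frac{(l-1)(k-l-1)}{k-l+1}\ge k-1.$$
Thus the third bound of Theorem 1 is never sharp when $k<d$. For example, when $(d,k)=(4,3)$ the exponent drops from $2$ to $7/4$.

The exponent of Theorem 3 interpolates linearly between the cases $l=0$ and $l=k-1$. It is the one that M. Riesz's convexity theorem gives up to a factor $\rho^\varepsilon$; compare [KN, §5] for related sums. I claim neither priority for it nor optimality.

*Proof.* We may assume that $\rho$ is large. Put
$$\delta=\rho^{-\frac{k-1}{k+1}},\qquad n=l+2,\qquad E=\rho^{\,k-2+\frac{l+2}{k+1}}.$$
Then
$$E=\rho^{\frac{d-1}2}\delta^{a-k}=(\rho\delta)^{l/2}\rho^{k-1}\delta.$$
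Since $I-P$ annihilates constants,
$$R_\rho=\sum_{j=0}^{n-1}(I-P)^jPR_\rho+(I-P)^nS_\rho.$$
The operator $P$ does not increase the supremum norm, so the sum over $j$ is $O(E)$ by (5).

For the last term, write $S_\rho(x)=\omega_l\sum_\gamma f(x-\gamma)$, where $f=\max(q,0)^{l/2}$ and $q(v)=\rho^2-|v|^2$ on $\mathbb R^k$. With $t=\rho-|v|$, we claim that
$$|(I-P)^nf(v)|\ll(\rho\delta)^{l/2}\,(1+|t|/\delta)^{-2}.\tag{8}$$
Indeed, $(I-P)^nf(v)$ is an average of $n$-fold differences of $f$ with steps shorter than $\delta$.

- If $t<-n\delta$, these differences vanish.
- If $|t|\le2n\delta$, every value of $f$ involved is $O((\rho\delta)^{l/2})$.
- If $t>2n\delta$, then within distance $n\delta$ of $v$ we have $q\asymp\rho t$, $|\nabla q|\ll q/t$, $|\nabla^2q|\ll q/t^2$ and $\nabla^3q=0$. The chain rule gives $|\nabla^nf|\ll(\rho t)^{l/2}t^{-n}$ there. So the differences are $\ll(\rho t)^{l/2}(\delta/t)^n\le(\rho\delta)^{l/2}(\delta/t)^2$.

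This proves (8).

Theorem 1 with $d$ replaced by $k$ gives
$$\#\{\gamma\in\mathbb Z^k:|\gamma-x|<r\}=\omega_kr^k+O(\rho^{k-1}\delta)\qquad(0\le r\le2\rho),$$
the range $r<2$ being trivial. So every shell about $x$ of width $\delta$ and outer radius at most $2\rho$ contains $O(\rho^{k-1}\delta)$ lattice points. Summing (8) over such shells, we obtain
$$|(I-P)^nS_\rho(x)|\ll(\rho\delta)^{l/2}\rho^{k-1}\delta\sum_{j\ge1}j^{-2}\ll E.\qquad∎$$
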